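\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\PP}{\mathbf P}
\newcommand{\NN}{\mathbf N}
\newcommand{\KK}{\mathbf K}

\begin{document}

\title[Fat points and arbitrary linear systems]{Postulation of general fat point schemes\\ with respect to arbitrary linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in characteristic zero, that a general union of points of multiplicity at most $m$ in $\PP^3$ imposes the expected number of conditions on \emph{every} space of forms of degree $d\ge m\log 2m$ whose dimension is at least $Cmd^2$. This is optimal up to the absolute constant $C$. In lower degree we lose a factor $(\log 2m)^{1/3}$. As a consequence, general points of multiplicities $m_1\ge m_2\ge\ldots$ have good postulation in every degree $d\ge 2m_1+Cm_9(\log 2m_9)^{1/3}$. The main theorem holds on any variety of dimension at least two.
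\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an integral variety of dimension $n\ge2$ over an algebraically closed field $\KK$ of characteristic zero. A \emph{general fat point scheme} $Y=m_1P_1+\ldots+m_kP_k$, where $m_1\ge\ldots\ge m_k\ge1$, is defined by the product of the ideals $\mathcal I_{P_i}^{m_i}$ of general points of $X$. Its \emph{multiplicity} is $m_1$, and $\deg Y=\sum\binom{m_i+n-1}{n}$. Let $V$ be a finite-dimensional space of sections of a line bundle on $X$. We say that $Y$ has \emph{good postulation with respect to $V$} if the members of $V$ vanishing on $Y$ form a space of dimension $\max(0,\dim V-\deg Y)$. For $V=H^0(\PP^n,\mathcal O(d))$ this is good postulation \emph{in degree $d$}.

Ballico and Brambilla \cite{BB} proved that in $\PP^3$ the schemes of multiplicity at most $4$ have good postulation in degree $d\ge41$. Their computations, completed by Dumnicki \cite{Du}, lower this to $d\ge9$. Multiplicity $5$ and $d\ge11$ were settled in \cite{BBCS}. For arbitrary multiplicity $m$, the theorem of Alexander and Hirschowitz \cite{AH} gives good postulation in large degree on any projective variety. Its bound is doubly exponential in $m$ (see \cite{Roe}). Effective results are known for the plane \cite{DJ,Roe} and for $s^n$ points of equal multiplicity in $\PP^n$ \cite{Ev}. Recently OpenAI proved Nagata's conjecture and the maximality of Seshadri constants at many points \cite{O1,O2} (see also \cite{Br,Ito}). Those theorems govern the leading term of the postulation for equal multiplicities tending to infinity, but not its exact value.

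All these results concern complete linear systems. Here both the multiplicities and the linear system are arbitrary.

\begin{theorem}\label{main}
For every $n\ge2$ there is a constant $C$ with the following property. Fix positive integers $d,m$. Let $V$ be any space of forms of degree $d$ on $\PP^n$. More generally, let $V$ be a space of sections on $X$ such that, at some smooth point, no non-zero member of $V$ vanishes to order greater than $d$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\dim V\ge Cmd^{n-1}$ and $d\ge m(\log 2m)^{2/(n-1)}$;
\item[(b)] $\dim V\ge Cmd^{n-1}(\log 2m)^{1/n}$.
\end{enumerate}
Then every general fat point scheme of multiplicity at most $m$ has good postulation with respect to $V$.
\end{theorem}

For $m\ge2$ the bound on $\dim V$ in (a) is optimal up to the constant, and the theorem is false in positive characteristic (Remark \ref{sharp}). One may take $V=H^0(\mathcal I_W(d))$ for any closed subscheme $W$. So, besides the general points, we allow curves, points in special position and points of very high multiplicity. For the complete systems of $\PP^3$ this gives the following threshold, in which the coefficient $2$ is optimal.

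\begin{corollary}\label{p3}
There is a constant $C$ such that a general fat point scheme $m_1P_1+\ldots+m_kP_k\subset\PP^3$, with $k\ge9$, has good postulation in degree $d$ whenever
$$d\ge 2m_1+Cm_9(\log 2m_9)^{1/3}\quad\text{or}\quad d\ge\max(2m_1+Cm_9,\ m_9\log 2m_9).$$
\end{corollary}

We also get an almost linear form of the theorem of \cite{AH}.

\begin{corollary}\label{var}
Let $X$ be projective and let $\mathcal L,\mathcal M$ be line bundles on $X$, with $\mathcal L$ big. There is a constant $C=C(X,\mathcal L,\mathcal M)$ such that every general fat point scheme of multiplicity $m$ has good postulation with respect to $H^0(X,\mathcal M\otimes\mathcal L^d)$ for $d\ge Cm(\log 2m)^{1/n}$.
\end{corollary}

In \cite[Question 2]{BB} it is asked whether the threshold in $\PP^n$ is polynomial, or even linear, in $m$, and whether $d\ge3m$ is enough in $\PP^3$. Corollary \ref{var} gives a polynomial bound, but misses a linear one by the factor $(\log 2m)^{1/n}$. Corollary \ref{p3} proves that $d\ge 3m_1$ is enough only when $m_1\ge Cm_9(\log 2m_9)^{1/3}$. Our constants are large, so for complete systems and $m\le5$ the numerical bounds quoted above are better. We leave the following open.

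\begin{question}
Does Theorem \ref{main}(a) hold without the assumption on $d$?
\end{question}

The proof has two main ingredients. The first is that a collection of zero-dimensional schemes which includes enough members of every size, down to simple points, has maximal rank (Lemma \ref{descent}). The second is that small schemes in general position can be split off large fat points by degenerating a hyperelliptic curve (Lemma \ref{split}). Several of our tools are borrowed. Initial monomials and compressions are used as in \cite{O2,Ito}, and collisions along a grid as in \cite{Ev}. The idea of drawing a real parameter from a loop of a degenerate curve comes from \cite{O1} and its tropical version \cite{Br}.

Section 2 contains the lemmas and Section 3 the proof of Theorem \ref{main}. In Section 4 we deduce the corollaries and discuss sharpness.

\section{Preliminaries}

We set $\Lambda=8n^3$. The letter $c$ denotes positive constants depending only on $n$, and the constants implicit in $O(\cdot)$ also depend only on $n$.

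A \emph{list} is a finite sequence of multiplicities, and its \emph{length} is the degree of the associated general fat point scheme. The list \emph{kills} $V$ if no non-zero member of $V$ vanishes on that scheme. This is the non-vanishing of a minor. Hence it is insensitive to field extensions, and it is enough to check it after degenerating the scheme or the space. We write $V\leadsto V'$ if $\dim V=\dim V'$ and every list killing $V'$ kills $V$.

For a finite set $E\subset\NN^n$, let $V(E)$ be the span of the monomials with exponent in $E$. A \emph{pattern} is a finite set $Z\subset\NN^n$, and its length is $|Z|$. A polynomial $F$ \emph{vanishes on $Z$ at $P$} if $\partial^\alpha F(P)=0$ for all $\alpha\in Z$. Unless otherwise stated, patterns are imposed at independent general points, and we speak of killing in the same sense as above. An $m$-point is the pattern $\Delta_m=\{|\alpha|<m\}$. A \emph{staircase} is a finite set closed under decreasing coordinates, and we identify it with a monomial subscheme. A \emph{box} is a set $B=\NN^n\cap\prod[0,b_i)$ with integer sides $b_i$, and $kB$ is the box with sides $kb_i$. We say that $B$ \emph{separates} a space $W$ if, at some point, no non-zero member of $W$ vanishes on $B$.

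Let $v=e_i$, or $v=e_i-we_1$ with $i\ge2$ and $w$ a positive integer. The \emph{compression} of $E$ along $v$ replaces the points of $E$ on each line parallel to $v$ by the same number of points of $\NN^n$ on that line, with $i$-th coordinate as small as possible. Compressions preserve inclusions. Repeated compressions along $e_1,\ldots,e_n$ turn a subset of a box into a staircase in the same box. The next lemma is standard.

\begin{lemma}\label{initial}
{\rm(i)} Fix local coordinates at a smooth point and a monomial order. Let $E$ be the set of exponents of the smallest monomials of the non-zero members of $V$. Then $V\leadsto V(E)$. If the point is general and the order refines a grading by positive weights, then $E$ is a staircase.

{\rm(ii)} If $E'$ is a compression of $E$, then $V(E)\leadsto V(E')$.
\end{lemma}

\begin{proof}
(i) For suitable positive weights $w_i$, the substitution $x_i\mapsto\epsilon^{w_i}x_i$ degenerates $V$ to $V(E)$ as $\epsilon\to0$. At a general point, $\alpha\notin E$ if and only if $\partial^\alpha$ agrees on $V$ with a combination, with rational functions as coefficients, of the $\partial^{\alpha'}$ with $\alpha'<\alpha$. Differentiating such a relation gives $\alpha+e_i\notin E$.

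(ii) Replace $x_i$ by $x_i+1$, respectively by $x_i+x_1^w$, and take the lowest terms in $x_i$. This treats each line separately. In characteristic zero the vanishing orders at $s=0$ in the span of $k$ distinct powers of $1+s$ are $0,\ldots,k-1$, so the result is $V(E')$.
\end{proof}

\begin{remark}\label{grid}
Let $Q$ be a box with sides $q_i$ and $\Sigma$ a staircase. Place a copy of the scheme $Q$ at each point $\epsilon\sigma$, $\sigma\in\Sigma$. The limit for $\epsilon\to0$ is the staircase formed by the tiles $(\sigma_1q_1,\ldots,\sigma_nq_n)+Q$, $\sigma\in\Sigma$. Indeed, for $\tau\notin\Sigma$ the ideal of the union contains $\prod_i\prod_{0\le l<\tau_i}(x_i-\epsilon l)^{q_i}$. This gives one inclusion, and the lengths agree.
\end{remark}

For boxes $Q\subseteq B$ with sides $q_i$ and $b_i$ we put
$$\delta(B,Q)=\Lambda(n+1)^{n-1}|B|\sum_i q_i/b_i .$$

\begin{lemma}\label{step}
Let $W$ be a space of polynomials separated by $B$.
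\begin{enumerate}
\item[(a)] $W\leadsto V(\Gamma)$ for a staircase $\Gamma\subseteq nB$.
\item[(b)] If $\dim W>\delta(B,Q)$, any pattern contained in $\Lambda Q$ imposes independent conditions on $W$.
\item[(c)] If $k|Q|\ge\dim W+\delta(B,Q)$, any $k$ patterns containing $Q$ kill $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the staircase given by Lemma \ref{initial} at a general point, for an order refining the weight $\sum\alpha_i/b_i$. Separation is an open condition, so all elements of $\Gamma$ have weight less than $n$. This proves (a). At that point the derivatives $\partial^\alpha$, $\alpha\in\Gamma$, form a basis of $W^*$.

If $\Lambda Q\not\subseteq\Gamma$, every $\alpha\in\Gamma$ has a coordinate $\alpha_i<\Lambda q_i$, and so $|\Gamma|\le\delta(B,Q)$. This proves (b).

Let $\Sigma$ be the staircase indexing the tiles which meet $\Gamma$. If $\sigma\in\Sigma$ has no zero coordinate, the tile of index $\sigma-(1,\ldots,1)$ lies in $\Gamma$. The other $\sigma\in\Sigma$ number at most $\delta(B,Q)/|Q|$. Hence $|\Sigma|\le k$, and (c) follows from Remark \ref{grid}.
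\end{proof}

We now combine these estimates over many scales.

\begin{lemma}\label{descent}
Fix a finite set $E\subset\NN^n$ and boxes $Q_\nu\subseteq B_\nu$, $0\le\nu\le s$, with $s\ge1$ and $E\subseteq B_s$. Put $\delta_\nu=\delta(B_\nu,Q_\nu)$. For $1\le\nu\le s$ let $\mathcal Z_\nu$ be a finite family of patterns contained in $\Lambda Q_\nu$, of which $N_\nu$ contain $Q_\nu$. Let $W_\nu\subseteq V(E)$ be the subspace cut out by all the $\mathcal Z_\kappa$ with $\kappa>\nu$, and let $R_\nu$ be $|E|$ minus their total length. Assume:
\begin{enumerate}
\item[(1)] $R_{\nu+1}<|E\cap B_\nu|$ whenever $E\not\subseteq B_\nu$;
\item[(2)] $N_\nu|Q_\nu|\ge\delta_\nu+\delta_{\nu+1}$ for $1\le\nu<s$.
\end{enumerate}
Then $B_0$ separates $W_0$, and either $\dim W_0=R_0$ or $\dim W_0\le\delta_1$.
\end{lemma}

\begin{proof}
Impose the patterns one at a time, starting with $\mathcal Z_s$. We show by descending induction that $W_\nu\cap V(E\setminus B_\nu)=0$, which says that $B_\nu$ separates $W_\nu$ at the origin. This is trivial if $E\subseteq B_\nu$.

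Otherwise, by (1), the families $\mathcal Z_\kappa$ with $\kappa\ge\nu+2$ have total length greater than $|E\setminus B_\nu|$. So a member of one of them, say of $\mathcal Z_\kappa$, imposes dependent conditions on the subspace $U\subseteq V(E\setminus B_\nu)$ cut out by its predecessors. By induction $B_\kappa$ separates $U\subseteq W_\kappa$, hence $\dim U\le\delta_\kappa$ by Lemma \ref{step}(b). Again by induction $B_{\kappa-1}$ separates $U\cap W_{\kappa-1}$. By (2) and Lemma \ref{step}(c), $\mathcal Z_{\kappa-1}$ kills this space. As $\kappa-1>\nu$, the induction is complete.

If $\dim W_0\ne R_0$, a member of some $\mathcal Z_\kappa$ imposes dependent conditions on the subspace of $V(E)$ cut out by its predecessors. The same argument gives $W_0=0$ if $\kappa\ge2$, and $\dim W_0\le\delta_1$ if $\kappa=1$.
\end{proof}

From now on we write $x=x_1$ and $y=(x_2,\ldots,x_n)$. A \emph{profile} is a finitely supported function $\mu:\NN^{n-1}\to\NN$. It defines the pattern $Z(\mu)=\{(a,\beta):a<\mu(\beta)\}$, and we put $V(\mu)=V(Z(\mu))$. We call $\mu$ \emph{slow} if $|\mu(\beta)-\mu(\beta+e_i)|\le1$ for all $\beta$ and $i$. We call it \emph{$S$-steep} if $\mu(\beta)\ge\mu(\beta+e_i)+S$ whenever $\mu(\beta+e_i)>0$. A \emph{block of size $a$} is a staircase $Z(\mu)$ with $\mu$ slow and $\Delta_a\subseteq Z(\mu)\subseteq\Delta_{4n^2a}$. A staircase is \emph{drawn} from a list if it is a limit of the fat point schemes of a sublist. That sublist is then regarded as used.

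\begin{lemma}\label{block}
From a list of multiplicities at most $a$ and of length at least $(4na)^n$ one can draw a block of size $a$.
\end{lemma}

\begin{proof}
For $b$ a power of $2$, say that a scheme supported at the origin has class $b$ if it lies between the cubes of sides $b$ and $2nb$. A $k$-point has class $b\le k$, where $b$ is maximal with $n(b-1)<k$. By Remark \ref{grid}, $2^n$ schemes of class $b$ placed at the points of $\epsilon\{0,1\}^n$ tend to a scheme of class $2b$.

Let $a'$ be the power of $2$ in $[a,2a)$. Repeated collisions must produce a scheme of class $a'$. Otherwise we would end with fewer than $2^n$ schemes in each class $b<a'$, of total length less than $(2na')^n$. A scheme of class $a'$ lies between $\Delta_a$ and $\Delta_{4n^2a}$, and so does every point of the closure of its $\mathrm{GL}_n$-orbit. By Borel's fixed point theorem this closure contains a monomial scheme invariant under all substitutions $y_i\mapsto y_i+x$. Its profile is slow.
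\end{proof}

The last lemma replaces some staircases $Z(\mu_i)$ by smaller patterns $Z(c_i)$, still in general position, and transfers the difference to the linear system. Write $\beta=(j,\gamma)\in\NN\times\NN^{n-2}$. For a profile $\lambda$ put $\lambda_0(\beta)=\lambda(2j,\gamma)$ and $\lambda_1(\beta)=\lambda(2j+1,\gamma)$.

\begin{lemma}\label{split}
Let $\lambda$ be $S$-steep and $1\le g\le S/3$. Let $Z(\mu_1),\ldots,Z(\mu_g)$ be staircases with slow profiles, drawn from disjoint parts of a list, with $\sum\mu_i\le\lambda_1$. Fix rational numbers $0<\theta_i<1$ and $\ell_i>0$ for $0\le i\le g$, and put $\mu_0=0$. Suppose that for every $\beta$ there is a real number $\tau_\beta\le0$ such that the integers
$$c_i(\beta)=\lceil\theta_i\mu_i(\beta)+\tau_\beta/\ell_i\rceil$$
satisfy
\begin{equation}\label{balance}
\sum_{i=0}^g c_i(\beta)=\sum_{i=0}^g\mu_i(\beta)-\lambda_1(\beta).
\end{equation}
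Suppose that $c_1,\ldots,c_g$ are slow profiles, and set
$$\lambda'=\lambda_0-c_0=\lambda_0+\lambda_1-\sum_{i=1}^g(\mu_i-c_i).$$
If the patterns $Z(c_1),\ldots,Z(c_g)$ and the unused part of the list together kill $V(\lambda')$, then the list kills $V(\lambda)$.
\end{lemma}

\begin{proof}
Choose general $b_0,\ldots,b_g\in\KK$ and put $p=\prod(x-b_i)$. We work over the field of Puiseux series in $t$, with valuation $v$. Write $y=(w,z)$ with $w=x_2$, and let $\mathcal C$ be the smooth irreducible affine curve defined by
$$G=w^2-\prod_{i=0}^g\bigl((x-b_i)^2-4t^{\ell_i}\bigr).$$

\emph{Step 1: the normal cone.} Since $S\ge g+1$, the polynomials $x^aw^eG^jz^\gamma$ with $e\in\{0,1\}$ and $a<\lambda_e(j,\gamma)$ belong to $V(\lambda)$. Their leading terms in $w$ show that they form a basis. Scaling $G$ and $z$ by a parameter tending to zero, we degenerate $V(\lambda)$ to the space $\bigoplus V_\beta y^\beta$ of functions on $\mathcal C\times\mathbf A^{n-1}$. Here $y$ now stands for the rescaled $(G,z)$, and
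$$V_\beta=\{A(x)+B(x)w:\ \deg A<\lambda_0(\beta),\ \deg B<\lambda_1(\beta)\}.$$

For each $i$ the curve contains an annulus $0<v(\zeta)<\ell_i$, given by
$$x=b_i+\zeta+t^{\ell_i}/\zeta,\qquad w=(\zeta-t^{\ell_i}/\zeta)\prod_{k\ne i}(x-b_k)\Bigl(1-\frac{4t^{\ell_k}}{(x-b_k)^2}\Bigr)^{1/2}.$$
Let $P_i$ be its point $\zeta=t^{(1-\theta_i)\ell_i}$. We specialize the used fat points to the schemes $Z(\mu_i)$ at $(P_i,0)$. They cut out $\bigoplus U_\beta y^\beta$, where $U_\beta$ consists of the $f\in V_\beta$ vanishing to order at least $\mu_i(\beta)$ at every $P_i$.

\emph{Step 2: reduction modulo $t$.} Let $w_+=p+\ldots$ be the expansion of one branch of $w$ in powers of $t$. Its coefficients lie in $\KK[x,1/p]$ and have degree at most $g+1$. For $0\ne f=A+Bw\in U_\beta$ put $f_\pm=A\pm Bw_+$. After multiplying $f$ by a power of $t$ we can write
$$f_+=F_++\ldots,\qquad f_-=t^\tau(F_-+\ldots),$$
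where $0\ne F_\pm\in\KK[x,1/p]$ and the dots denote positive powers of $t$. We claim that
\begin{equation}\label{orders}
\deg F_+<\lambda_0(\beta),\qquad \operatorname{ord}_{b_i}F_+\ge c_i(\beta)\quad(0\le i\le g).
\end{equation}
The first inequality follows from steepness. For the second, expand $f=\sum f_k\zeta^k$ on the $i$-th annulus and consider $\varphi(s)=\min_k(v(f_k)+ks)$ for $0\le s\le\ell_i$. This function is concave and piecewise linear. It has $\varphi(0)=0$ and initial slope $\operatorname{ord}_{b_i}F_+$. Since $\zeta\mapsto t^{\ell_i}/\zeta$ exchanges the two branches, $\varphi(\ell_i)=\tau$ and the final slope is $-\operatorname{ord}_{b_i}F_-$. By the theory of Newton polygons, the slope drops at $s$ by the number of zeros of $f$ with $v(\zeta)=s$. So it drops by at least $\mu_i(\beta)$ at $s=(1-\theta_i)\ell_i$, and therefore
$$\operatorname{ord}_{b_i}F_+\ge\theta_i\mu_i(\beta)+\tau/\ell_i,\qquad \operatorname{ord}_{b_i}F_-\ge(1-\theta_i)\mu_i(\beta)-\tau/\ell_i .$$
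If $\tau\ge\tau_\beta$ this gives \eqref{orders}. Suppose $\tau<\tau_\beta$. Then $\operatorname{ord}_{b_i}F_-\ge\mu_i(\beta)-c_i(\beta)+1$ for all $i$, and by \eqref{balance} these orders add up to at least $\lambda_1(\beta)+g+1$. On the other hand $\tau<0$, so $F_-$ is the leading coefficient of $f_--f_+=-2Bw_+$. This is a non-zero polynomial of degree at most $\lambda_1(\beta)+g$, a contradiction.

Thus the limit of $U_\beta$ at $t=0$ lies in the space of elements of $\KK[x,1/p]$ satisfying \eqref{orders}. Let $b_0$ tend to infinity, so that $(1-x/b_0)^{c_0(\beta)}$ tends to $1$. That space then tends to the space of polynomials of degree less than $\lambda'(\beta)$ vanishing to order at least $c_i(\beta)$ at $b_i$, for $1\le i\le g$. So it is enough that the unused part of the list kill the subspace of $V(\lambda')$ vanishing on $Z(c_i)$ at $(b_i,0)$ for $1\le i\le g$.

\emph{Step 3: general position.} If $\lambda'(\beta)>0$ then $\lambda_0(\beta)>0$. As $\mu_i$ and $c_i$ are slow, it follows that $\lambda'$ is $(S-2g)$-steep, hence $g$-steep. So $V(\lambda')$ is invariant under the automorphisms $(x,y)\mapsto(x,y+\psi(x))$ with $\deg\psi<g$. One of them sends the points $(b_i,0)$ to $g$ general points. At $(b_i,0)$ it differs from a translation by a substitution $y\mapsto y+(x-b_i)\chi(x)$. Such a substitution preserves vanishing on $Z(c_i)$, because $c_i$ is slow. This concludes the proof.
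\end{proof}

Note that in Lemma \ref{split} the dimension of the space and the number of conditions decrease by the same amount.

\section{Proof of the main theorem}

A \emph{problem} is a space together with a list of multiplicities at most $m$ whose length is at least the dimension of the space. To \emph{solve} it is to show that the list kills the space. It is enough to solve every problem with space $V$, since a shorter list can be completed with simple points to one of length exactly $\dim V$.

We round $m$ up to a power of $2$ and replace $d$ by $d+1$. This affects the inequalities in (a) and (b) only by constant factors. By Lemma \ref{initial}, applied to an order refining the degree, we may assume $V=V(\Gamma)$ for a staircase $\Gamma\subseteq[0,d)^n$.

Let $Q$ be the cube of side $m$. A \emph{standard block} is a block of size $2nm$. It lies between $Q$ and $\Lambda Q$, and its profile is at least $2m$ on $[0,m)^{n-1}$. By Lemma \ref{block} we can draw one as long as the unused length is at least $(\Lambda m)^n$. If some blocks impose independent conditions, then the subspace they cut out and the unused list form a new problem, and it is enough to solve that one.

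We choose constants in the following order: a large integer $\Theta$ depending on $n$, then $C'$ large in terms of $\Theta$, and then $C$ large in terms of $C'$. Put
$$H=\Theta m,\qquad M=C'\log 2m .$$

\begin{claim}\label{c1}
$\Gamma$ contains a box $B_0$ with all sides at least $H$ and $|B_0|\ge MH^n$.
\end{claim}

\begin{proof}
Suppose not, and let $a=\lceil HM^{1/n}\rceil$ and $e=\lceil HM^{1/(n-1)}\rceil$. As $\Gamma$ does not contain the cube of side $a$, each of its points has a coordinate less than $a$. So $|\Gamma|\le nad^{n-1}$, which contradicts (b). Moreover $\Gamma$ contains no box with one side $H$ and $n-1$ sides $e$. Hence each of its points has either a coordinate less than $H$, or one less than $a$ and another less than $e$. So $|\Gamma|\le nHd^{n-1}+n^2aed^{n-2}$, which contradicts (a).
\end{proof}

\begin{claim}\label{c2}
We can reduce to a space $V(\Gamma_1)$, where $\Gamma_1\subseteq nB_0$ and $|\Gamma_1|\ge|B_0|/8$.
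\end{claim}

\begin{proof}
We have $|\Gamma|\ge nHd^{n-1}$. It follows that, for integers $H\le e\le d$,
\begin{equation}\label{cubes}
|\Gamma\cap[0,e)^n|\ge He^{n-1}.
\end{equation}
Indeed, this is clear if $\Gamma$ contains the cube. Otherwise some slab $\{\alpha_i<e\}$ contains at least $|\Gamma|/n$ points of $\Gamma$. Since $\Gamma$ is a staircase, a proportion at least $(e/d)^{n-1}$ of them lies in the cube.

For $\nu\ge1$ let $B_\nu$ be the cube of side $\lceil(2^\nu|B_0|/H)^{1/(n-1)}\rceil$. Let $s-1\ge1$ be the first index for which this side is at least $d$, and put $Q_\nu=Q$ for all $\nu$. By \eqref{cubes},
$$|\Gamma\cap B_\nu|\ge2^\nu|B_0|\quad(0\le\nu\le s-2).$$
Also $\delta_\nu=O(2^\nu|B_0|/\Theta)$ for all $\nu$. In the notation of Lemma \ref{descent}, with $E=\Gamma$, draw families $\mathcal Z_s,\ldots,\mathcal Z_1$ of standard blocks so that
$$2^{\nu-2}|B_0|-(\Lambda m)^n<R_\nu\le2^{\nu-2}|B_0|\qquad(0\le\nu<s).$$
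This is possible because $|\Gamma|\ge2^{s-2}|B_0|$ and the unused length is always at least $R_0\ge|B_0|/8\ge H^n/8$. Condition (1) is clear. Condition (2) holds for large $\Theta$, since $N_\nu|Q|\ge c\,2^\nu|B_0|$ for $1\le\nu<s$. As $\dim W_0\ge R_0>\delta_1$, the lemma shows that the blocks impose independent conditions and that $B_0$ separates $W_0$. Now apply Lemma \ref{step}(a).
\end{proof}

\begin{claim}\label{c3}
We can reduce to a space $V(\lambda)$, where $\lambda$ is $S$-steep and
\begin{equation}\label{peak}
T-4n^2S|\beta|\le\lambda(\beta)\le\max(0,T-S|\beta|)
\end{equation}
for integers $S,T,h$ with $S\ge M/16$, $cH\le h\le H$ and $Sh/2\le T\le nSh$.
\end{claim}

\begin{proof}
\emph{Step 1: making the box thin.} Suppose a set lies in a box with sides $b_1,b_i\ge H$, where $i\ge2$. Compress it along $e_i-\lceil b_1/H\rceil e_1$. The result lies in a box with $i$-th side $H$, first side between $b_1$ and $3b_1b_i/H$, and the other sides unchanged. We do this to $\Gamma_1$ for $i=2,\ldots,n$ and then compress to a staircase. We get $\Gamma_2\subseteq B=[0,L)\times[0,H)^{n-1}$ with $|\Gamma_2|\ge|B_0|/8\ge c|B|$.

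A staircase of density $\rho$ in a box with sides $b_i$ contains the box with sides $\lceil\rho b_i/n\rceil$. Hence $\Gamma_2$ contains
$$B^*=[0,Sh)\times[0,h)^{n-1},$$
where $S=\lfloor L/H\rfloor\ge M/16$ and $cH\le h\le H$. Denote the sides of $B^*$ by $b_i^*$, and put $\delta=\delta(B,Q)$. Then $m^n\le\delta=O(|B^*|/\Theta)$.

\emph{Step 2: cutting down to $B^*$.} Start with $E=\Gamma_2$ and do the following for $i=1,\ldots,n$. Let $E'=\{\alpha\in E:\alpha_i<b_i^*\}$. Impose standard blocks until their total length exceeds $|E\setminus E'|$. By Lemma \ref{step}(b) they cut $V(E\setminus E')$ down to dimension at most $\delta$. By Lemma \ref{step}(c), $\lceil2\delta/m^n\rceil$ further blocks kill it. The subspace of $V(E)$ cut out by all these blocks has dimension at least $|E'|-4\Lambda^n\delta>\delta$, so they impose independent conditions on $V(E)$. Replace $E$ by the set of smallest exponents of this subspace, for an order which compares $\alpha_i$ first. The new set lies in $E'$ and misses at most $4\Lambda^n\delta$ of its points.

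At the end we have a subset of $B^*$ of density $1-O(1/\Theta)$, which we compress to a staircase $\Gamma_3\subseteq B^*$.

\emph{Step 3: making the profile steep.} Give the point $\alpha=(a,\beta)$ the weight $a+S|\beta|=Sh\sum\alpha_i/b_i^*$. Let $\alpha^*=(a^*,\beta^*)\in\Gamma_3$ have maximal weight $T-1$. For large $\Theta$ the density of $\Gamma_3$ forces $\sum\alpha^*_i/b_i^*\ge n-\frac12$. So $\alpha_i^*\ge b_i^*/2$ for all $i$, and $Sh/2\le T\le nSh$.

Compress $\Gamma_3$ along $e_i-Se_1$ for $i=2,\ldots,n$, and call the result $\Gamma_4$. We check that $\Gamma_4$ contains the set $F=\{a+4n^2S|\beta|<T\}$. Let $(a,\beta)\in F$ have weight $u$, and put $j=|\beta|$. Then $j<h/4n$ and $u\le T-1-(n-1)Sj$. If $u<(n-1)Sj$, all points of $\NN^n$ of weight $u$ lie in $\Gamma_3$, and hence in $\Gamma_4$. Otherwise $u$ belongs to one of the overlapping intervals
$$[Sk+(n-1)Sj,\ Sk+a^*],\qquad 0\le k\le|\beta^*|-(n-1)j .$$
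Choose $\gamma\in\NN^{n-1}$ with $|\gamma|=k$ and $\gamma_i+j\le\beta_i^*$ for all $i$. The points of weight $u$ over $\gamma+[0,j]^{n-1}$ lie between $0$ and $\alpha^*$, so they are in $\Gamma_3$. The compressions move them to the points of weight $u$ over $[0,j]^{n-1}$, which include $(a,\beta)$.

Finally we repeat the compressions along $e_1$ and the $e_i-Se_1$ until nothing changes. The process stops, since each non-trivial compression of the second kind decreases the sum of the $|\beta|$. It never increases weights, and it leaves $F$ fixed. The resulting set is $Z(\lambda)$ for an $S$-steep profile satisfying \eqref{peak}.
\end{proof}

Put $D=\lceil nh/m\rceil$ and $N=\lceil D^{n-1/2}\rceil$, so that $c\Theta\le D\le n\Theta$. Write $\langle A,a\rangle$ for the box $[0,A)\times[0,a)^{n-1}$, and let $A^*$ be the power of $2$ in $[2Sm,4Sm)$. With a new meaning of $s$, let $Q_0,\ldots,Q_{s-1}$ be the boxes
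$$\langle1,1\rangle,\ \langle1,2\rangle,\ \langle1,4\rangle,\ \ldots,\ \langle1,m\rangle,\ \langle2,m\rangle,\ \langle4,m\rangle,\ \ldots,\ \langle A^*,m\rangle,$$
and let $Q_s=Q_{s-1}$.

\begin{claim}\label{c4}
There are a profile $\lambda'$ with $\lambda_0\le\lambda'\le\lambda_0+\lambda_1$ and families of patterns $\mathcal Z_0,\ldots,\mathcal Z_s$, of total length at least $\dim V(\lambda')$, such that:
\begin{itemize}
\item[-] $\mathcal Z_0$ consists of $N$ simple points;
\item[-] for $0<\nu<s$, $\mathcal Z_\nu$ consists of $N$ patterns lying between $Q_\nu$ and $\Lambda Q_\nu$;
\item[-] $\mathcal Z_s$ consists of fat points of multiplicity at most $m$;
\item[-] if these patterns kill $V(\lambda')$, the problem of Claim \ref{c3} is solved.
\end{itemize}
\end{claim}

\begin{proof}
For $Q_\nu=\langle A,m\rangle$ with $A>m$, we obtain each pattern by colliding $A/m$ standard blocks along the $x$-axis. This adds their profiles. The other $g=N(2\log_2m+1)$ patterns of $\mathcal Z_0,\ldots,\mathcal Z_{s-1}$ will come from Lemma \ref{split}. For large $C'$ we have $3g\le S$. The unused fat points will form $\mathcal Z_s$.

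Each of the $g$ patterns uses one staircase contained in $\Lambda Q$. So altogether we use a length $O(NSm^n)$, out of at least $\dim V(\lambda)\ge cD^nSm^n$. For large $\Theta$ the unused length therefore never drops below $(\Lambda m)^n$.

Set $\ell_0=1$ and $\ell_i=\ell=4\Lambda mT$ for $i\ge1$. All the $\tau_\beta$ will lie in $[-T,0]$. We choose $\mu_i$ and $\theta_i$ according to the box $Q_\nu$ required.
\begin{enumerate}
\item[(I)] Suppose $Q_\nu=\langle A,m\rangle$ with $2\le A\le m$. Take a standard block and $\theta_i=A/2m$. Then $c_i=\lceil A\mu_i/2m\rceil$, which is slow and has the right size.
\item[(II)] Suppose $Q_\nu=\langle1,a\rangle$ with $a\ge2$, and no unused multiplicity exceeds $2na$. Take a block of size $2na$ and $\theta_i=1/(2\Lambda m)$. Then $c_i$ is the characteristic function of the support of $\mu_i$, which has the right size.
\item[(III)] In the remaining cases $Q_\nu=\langle1,a\rangle$, and we take a single $k$-point. If $a\ge2$ we choose $k>2na$ and put $r=2na$. If $a=1$ we choose any $k$ and put $r=1/2$.
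\end{enumerate}
To define $\theta_i$ in case (III), put
$$\sigma=\lambda_1-\sum_i\mu_i+\sum_{i\text{ of type (I)}}c_i .$$
For large $\Theta$, \eqref{peak} gives $\sum\mu_i\le\lambda_1$ and $Sh/4\le\sigma(0)\le T$. We set $\theta_i=\omega_i/\ell$, where $\omega_i$ is a rational approximation of $\sigma(0)/(k-r)$ with relative error less than $1/h$. We can arrange that all the numbers $l\omega_i$, $1\le l\le m$, are distinct and are not integers. Then $\theta_i\mu_i<1$. So in case (III) we have $c_i(\beta)=1$ if $k-|\beta|>-\tau_\beta/\omega_i$, and $c_i(\beta)=0$ otherwise.

We now find $\tau_\beta$. The function $\tau\mapsto\sum_{i=0}^g\lceil\theta_i\mu_i(\beta)+\tau/\ell_i\rceil$ is non-decreasing on $[-T,0]$. Its term $i=0$ jumps at the integers, a term of type (III) can jump only at $-\omega_i\mu_i(\beta)<0$, and the other terms are constant. Hence all its jumps have height one. It is at least $0$ at $\tau=0$, and at most $\sum\mu_i(\beta)-T$ at $\tau=-T$. So \eqref{balance} holds for some $\tau_\beta\in[-T,0]$.

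It remains to check the sizes in case (III). By \eqref{balance} we have $|\tau_\beta+\sigma(\beta)|\le g+1$. By \eqref{peak} and slowness, $\sigma(\beta)-\sigma(0)=O(S(|\beta|+1))$. As $\sigma(0)\ge Sh/4$ and $k\le m$, for large $\Theta$ we obtain
$$\bigl|-\tau_\beta/\omega_i-(k-r)\bigr|\le(|\beta|+1)/8 .$$
Therefore $c_i(\beta)=1$ if $9|\beta|+1<8r$, and $c_i(\beta)=0$ if $7|\beta|-1\ge8r$. For $r=1/2$ this says that $Z(c_i)$ is a simple point. For $r=2na$ it gives $\langle1,a\rangle\subseteq Z(c_i)\subseteq\langle1,3na\rangle$. Profiles with values in $\{0,1\}$ are slow, so Lemma \ref{split} applies. The bounds on $\lambda'$ follow from $c_0\le0$ and $c_i\le\mu_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{descent} to $E=Z(\lambda')$, the families of Claim \ref{c4} and the boxes $B_\nu=DQ_\nu$. By \eqref{peak},
$$\NN^n\cap\bigl([0,Sh/4)\times[0,h/32n^3)^{n-1}\bigr)\subseteq E\subseteq\langle2T,nh\rangle\subseteq B_{s-1}.$$
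Each side of the first box is at least $c$ times the corresponding side of $B_{s-1}$. Hence $|E\cap B_\nu|\ge cD^n|Q_\nu|$ for all $\nu$.

The total length of $\mathcal Z_0,\ldots,\mathcal Z_s$ is at least $|E|$. So for $\nu\le s-2$ we have
$$R_{\nu+1}\le\sum_{\kappa\le\nu+1}N\Lambda^n|Q_\kappa|=O(D^{n-1/2}|Q_\nu|),$$
and condition (1) holds for large $\Theta$. Moreover
$$\delta_\nu+\delta_{\nu+1}=O(D^{n-1}|Q_\nu|)\le N|Q_\nu|\qquad(0\le\nu<s),$$
which gives condition (2) and also $\delta_1\le N$. Since $R_0\le N$, the lemma yields $\dim W_0\le N$. The $N$ general simple points of $\mathcal Z_0$ kill $W_0$, and the theorem is proved.
\end{proof}

\section{Complete linear systems and sharpness}

\begin{proof}[Proof of Corollary \ref{p3}]
Let $W=m_1P_1+\ldots+m_8P_8$. We first show that $h^1(\mathcal I_W(d))=0$. We may raise the eight multiplicities to $m_1$ and specialize the points to the intersection of three general quadrics. On the blow-up, let $\mathsf H$ be the class of a plane and $\mathsf E$ the sum of the exceptional divisors. Then $2\mathsf H-\mathsf E$ is nef. The difference between $d\mathsf H-m_1\mathsf E$ and the canonical class is
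$$(m_1+2)(2\mathsf H-\mathsf E)+(d-2m_1)\mathsf H,$$
which is nef and big. So the Kawamata--Viehweg theorem gives the vanishing.

Thus $V=H^0(\mathcal I_W(d))$ has the expected dimension, and
$$\dim V\ge\binom{d+3}{3}-8\binom{m_1+2}{3}\ge\frac{(d-2m_1)d^2}{6}.$$
Now apply Theorem \ref{main} to $V$ and the remaining points, with $m=m_9$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{var}]
Fix a very ample line bundle $\mathcal A$. A non-zero section of $\mathcal M\otimes\mathcal L^d$ vanishes at a smooth point to order at most $(\mathcal M+d\mathcal L)\cdot\mathcal A^{n-1}$, which is linear in $d$. Since $\mathcal L$ is big, $h^0(\mathcal M\otimes\mathcal L^d)$ is at least a positive multiple of $d^n$ for large $d$. So Theorem \ref{main}(b) applies.
\end{proof}

\begin{remark}\label{sharp}
Let $m\ge2$ and $d\ge2m$. Let $V$ be the space of polynomials of degree at most $d$ whose degree in $x_n$ is at most $m-2$. Then $\dim V\ge cmd^{n-1}$. A general $m$-point imposes dependent conditions on $V$, because $\partial_n^{m-1}V=0$. It does not kill $V$, because $V$ contains $(x_1-a)^m$ for every $a\in\KK$. So the order $md^{n-1}$ in Theorem \ref{main}(a) cannot be lowered.

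In characteristic $p$, the polynomials of degree at most $d$ in $\KK[x_1,\ldots,x_{n-1},x_n^p]$ form a space of dimension at least $cd^n/p$. A single double point does not have good postulation with respect to it, for the same reason.

Finally, two $m$-points of $\PP^3$ impose dependent conditions in degree $2m-2$, as one sees by restricting to the line joining them. For large $m$ the system remains non-empty after adding seven simple points. Hence the coefficient $2$ in Corollary \ref{p3} cannot be lowered.
\end{remark}

\end{document}
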